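\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{MA}{(MA) Margin assumption}
\newtheorem*{MAH}{(MAH) Margin assumption for the hinge risk}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\artanh}{artanh}

\title{A short proof of the optimal rates of aggregation\\
under the margin assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lecu\'e's exact oracle inequality for the
aggregation of classifiers under the margin assumption. We bound the
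expectation of each weight by comparing one function with the oracle, and
then average the logarithms of these bounds. No uniform deviation inequality
or change of measure is needed, and the constant improves. We also prove the
matching lower bound directly and deduce the rates for the excess Bayes risk.
\end{abstract}

\section{Introduction}

Let $(X,Y)$ be a random pair with distribution $\pi$ on $\cX\times\{-1,1\}$,
where $\cX$ is a measurable space, and put $\eta(x)=\PP(Y=1\mid X=x)$. The
data $D_n=((X_i,Y_i))_{i\le n}$ are $n$ independent copies of this pair.
All functions and statistics below are measurable.

A \textbf{prediction rule} is a function from $\cX$ to $\{-1,1\}$. The
\textbf{misclassification error} of a real-valued function $f$ is
$R(f)=\PP(Y\ne\sign f(X))$, with $\sign 0=1$. Its least value $R^*$ is reached
at the \textbf{Bayes rule} $f^*=\sign(2\eta-1)$, and $R(f)-R^*$ is the
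\textbf{excess Bayes risk}. Rates faster than $n^{-1/2}$ for this quantity
become possible under a condition due to Mammen and Tsybakov \cite{MT} and
Tsybakov \cite{T04}.

\begin{MA}
Let $1\le\kappa<\infty$. We say that MA($\kappa$) holds with constant $c_0>0$
if every prediction rule $f$ satisfies
\[
\E|f(X)-f^*(X)|\le c_0\,(R(f)-R^*)^{1/\kappa}.
\]
\end{MA}

Under this assumption, Lecu\'e \cite{L07} found the optimal rate at which one
can mimic the best of $M$ given functions for the hinge risk. His main result
\cite[Theorem 1]{L07} is an exact oracle inequality for four aggregation
procedures, and \cite[Theorem 2]{L07} is the accompanying lower bound. The
purpose of this note is to prove the oracle inequality by a simpler argument.
The idea is that the expected hinge risk of an aggregate depends only on its
\emph{expected} weights, and these can be bounded one at a time. We include
the lower bound so that the whole optimality statement is proved here.

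Section \ref{s:def} fixes the notation and describes the procedures. The
results for the hinge risk are stated in Section \ref{s:hinge}, where we also
compare the argument with earlier ones. Section \ref{s:bayes} gives the
consequences for the excess Bayes risk. All proofs are in
Section \ref{s:proofs}, and none of them relies on a cited result.

\section{Definitions and procedures}\label{s:def}

\subsection{The hinge loss}

The \textbf{hinge risk} of $f:\cX\to\mathbb{R}$ and its empirical version are
\[
A(f)=\E(1-Yf(X))_+,\qquad A_n(f)=\frac1n\sum_{i=1}^n(1-Y_if(X_i))_+ .
\]
Clipping $f$ to $[-1,1]$ does not increase $A(f)$. For functions with values
in $[-1,1]$, the risk $A(f)=1-\E[Yf(X)]$ is affine in $f$, and
\begin{equation}\label{e:excess}
A(f)-A(f^*)=\E\bigl[\,|2\eta(X)-1|\,|f(X)-f^*(X)|\,\bigr].
\end{equation}
Hence $A^*=\inf_fA(f)$ equals $A(f^*)$. For a prediction rule, $A(f)=2R(f)$.

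\subsection{Aggregation procedures}

Fix a set $\cF=\{f_1,\dots,f_M\}$ of $M\ge2$ functions with values in
$[-1,1]$, and let $\cC$ be its convex hull. An \textbf{aggregate} is a
statistic $\tilde f_n=\sum_jw_jf_j$ whose weights $w_j=w_j(D_n)$ are
nonnegative and sum to $1$. Four aggregates are considered in \cite{L07}.
\begin{itemize}
\item Empirical risk minimization (\textbf{ERM}) gives weight $1$ to one
minimizer of $A_n$ over $\cF$.
\item Averaged ERM (\textbf{AERM}) shares the weight equally among all these
minimizers.
\item Aggregation with exponential weights (\textbf{AEW}) uses
$w_j=e^{-nA_n(f_j)}/\sum_ke^{-nA_n(f_k)}$.
\item Cumulative AEW (\textbf{CAEW}) is the mean of the $n$ AEW aggregates
built on $D_1,\dots,D_n$.
\end{itemize}
The first three satisfy
\begin{equation}\label{e:W}
w_j\le\exp\bigl(-n[A_n(f_j)-A_n(f_k)]\bigr)\qquad\text{for all }j,k.
\end{equation}
For AEW, keep only the $k$th term of the denominator. For ERM and AERM, either
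$w_j=0$ or the right-hand side is at least $1$. We use nothing else about
these three procedures.

\subsection{Rates of aggregation}

Since $A$ is affine on $\cC$, it has the same minimum over $\cC$ as over
$\cF$. Convex aggregation and model selection (MS) aggregation therefore have
the same benchmark,
\[
\Delta=\min_{f\in\cC}(A(f)-A^*)=\min_{f\in\cF}(A(f)-A^*).
\]
In the terminology of Tsybakov \cite{T03} and Lecu\'e \cite{L07}, a remainder
$\gamma$ is an \textbf{optimal rate of aggregation} when two conditions hold.
First, for every $\cF$, some statistic has expected excess risk at most
$\Delta+C_1\gamma$ for all $\pi$ satisfying MA($\kappa$). Second, for some
$\cF$, every statistic has expected excess risk at least $\Delta+C_2\gamma$
for some such $\pi$. The positive constants $C_1,C_2$ may depend on the
parameters of the margin assumption. The remainder studied here is
$\gamma_n(\Delta)$, where
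\[
\gamma_n(\delta)=\sqrt{\frac{\delta^{1/\kappa}\log M}{n}}
+\Bigl(\frac{\log M}{n}\Bigr)^{\rho},
\qquad \rho=\frac{\kappa}{2\kappa-1}\in\Bigl(\frac12,1\Bigr].
\]

\section{Convex aggregation for the hinge risk}\label{s:hinge}

As in \cite{L07}, the constants are expressed through a version of the margin
assumption for functions with values in $[-1,1]$.

\begin{MAH}
We say that MAH($\kappa$) holds with constant $c>0$ if every
$f:\cX\to[-1,1]$ satisfies
\begin{equation}\label{e:MAH}
\E|f(X)-f^*(X)|\le c\,(A(f)-A^*)^{1/\kappa}.
\end{equation}
\end{MAH}

The choice $f=-f^*$ shows that necessarily $c\ge2^{1-1/\kappa}\ge1$.

\begin{proposition}\label{p:margin}
{\rm MA($\kappa$)} holds with constant $c_0$ if and only if
{\rm MAH($\kappa$)} holds with constant $c=2^{-1/\kappa}c_0$.
\end{proposition}

\begin{theorem}[Oracle inequality]\label{t:upper}
Let $\kappa\ge1$, $M\ge2$ and $n\ge1$. Suppose that {\rm MA($\kappa$)} holds,
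and let $c$ be a constant for which \eqref{e:MAH} holds. Every aggregate with
property \eqref{e:W}, in particular ERM, AERM and AEW, satisfies
\begin{equation}\label{e:oracle}
\E[A(\tilde f_n)-A^*]\le\Delta+C\Biggl(\sqrt{\frac{\Delta^{1/\kappa}\log M}{n}}
+\Bigl(\frac{\log M}{n}\Bigr)^{\kappa/(2\kappa-1)}\Biggr)
\end{equation}
with $C=24c$. For CAEW, \eqref{e:oracle} holds with
$C=24c(2\kappa-1)/(\kappa-1)$ if $\kappa>1$, while for $\kappa=1$
\[
\E[A(\tilde f_n)-A^*]\le\Delta+24c\Biggl(2\sqrt{\frac{\Delta\log M}{n}}
+\frac{(1+\log n)\log M}{n}\Biggr).
\]
\end{theorem}

\begin{theorem}[Lower bound]\label{t:lower}
Let $\kappa\ge1$, $M\ge2$ and $n\ge2\log_2M$, and let $\cX$ be infinite, with
measurable points. Fix $0<\theta\le1/3$ and put
\[
K=\frac1{1-\theta(1-1/\kappa)},\qquad c=(2^{\kappa-1}K)^{1/\kappa},\qquad
C_\theta=\frac\theta3\Bigl(\frac{4}{3\log3}\Bigr)^{\rho}\ge\frac\theta3 .
\]
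There is a set $\cF$ of $M$ prediction rules with the following property. For
every real-valued statistic $\bar f_n$, some $\pi$ satisfying
{\rm MAH($\kappa$)} with constant $c$ gives
\[
\E[A(\bar f_n)-A^*]\ge\Delta+C_\theta\,\gamma_n(\Delta).
\]
\end{theorem}

Thus $\gamma_n(\Delta)$ is an optimal rate of convex aggregation for the hinge
risk.

\begin{remark}
Theorem \ref{t:upper} implies \cite[Theorem 1]{L07}, where $M\ge3$ and the
constant in place of $24c$ is at least $32\cdot537c$. For CAEW with
$\kappa=1$, the bound there has $\log n$ instead of $1+\log n$. It follows from
ours when $n\ge2$, since then $1+\log n\le3\log n$. At $n=1$ the extra term is
needed: if $Y=1$ almost surely and $\cF$ consists of the constants $-1,0,1$,
then $\Delta=0$ but CAEW has positive excess risk.
\end{remark}

\begin{remark}\label{r:lower}
Taking $\theta$ small in Theorem \ref{t:lower} covers every margin constant
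$c>2^{1-1/\kappa}$. The constant displayed in \cite[Theorem 2]{L07} is
\[
C'=c^\kappa(4e)^{-1}2^{-2\kappa(\kappa-1)/(2\kappa-1)}(\log2)^{-\rho}.
\]
This value cannot be valid for arbitrarily large $c$, because $\bar f_n=0$ has
excess hinge risk at most $1$. We do obtain it for the $c$ given by
$\theta=1/3$, where $C'<C_\theta$; this is checked after the proof. As in
\cite{L07}, the distributions used for the lower bound have $\Delta=0$.
\end{remark}

The proof of the oracle inequality in Lecu\'e \cite{L07} first shows that the
aggregate nearly minimizes $A_n$. It then controls a normalized empirical
process by peeling and Bernstein's inequality, and integrates three tail
bounds in two regimes of $\Delta$. A version with a factor $1+\epsilon$ in
front of $\Delta$ is in Lecu\'e \cite{L06}. For ERM with general losses,
Mitchell and van de Geer \cite{MvdG} obtain related bounds from a moment
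inequality for the maximum of the normalized process.

Another route to fast rates is PAC-Bayesian (cf.\ Catoni \cite{Cat} and
Alquier \cite{Alq}). It combines an exponential moment bound with a change of
measure and with the variational characterization of exponential weights. In
its usual form it needs a high enough temperature, whereas the temperature of
AEW is here fixed at $1$ and that of ERM is $0$. Lecu\'e and Mendelson
\cite{LM} discuss this restriction, and treat low temperatures separately
under a Bernstein condition relative to the best element of $\cF$.

Each of these arguments bounds the empirical risk of a data-dependent function
and then transfers the bound to its true risk. Our proof has neither step. It
keeps only the exponential moment bound, for one fixed pair of functions at a
time. The exponent in that bound is free, so it can be chosen at the end in
terms of the unknown risk.

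The ingredients are not new. Comparing a weight with that of the best function
is the usual way to get bounds for exponential weights in terms of a risk gap
(cf.\ Mourtada and Ga\"iffas \cite{MG}; see H{\o}gsgaard \emph{et al.}
\cite{HRW} for a recent bound of that kind). The inequality
$\min(1,x)\le x^\lambda$ is the device behind the bounds of Chernoff \cite{Ch}
and Gallager \cite{Ga}. The entropy of a selected index is used as a
complexity measure by Russo and Zou \cite{RZ}, and expected weights appear as a
prior in Catoni \cite{Cat}. Our contribution is the observation, which we have
not seen elsewhere, that averaging the logarithms of the pairwise bounds
already gives Theorem \ref{t:upper}. For Theorem \ref{t:lower} we keep the
hypercube of \cite{L07}, with other parameters. In place of Assouad's lemma we
use a Bayesian computation of the kind found in Devroye \emph{et al.}
\cite[Chapter 14]{DGL}.

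\section{MS-aggregation for the excess Bayes risk}\label{s:bayes}

In this section $\cF$ consists of prediction rules, and
$\Delta_R=\min_{f\in\cF}(R(f)-R^*)=\Delta/2$.

\begin{corollary}\label{c:bayes}
\begin{enumerate}
\item[(i)] If {\rm MA($\kappa$)} holds with constant $c_0$, then ERM satisfies
\[
\E[R(\tilde f_n)-R^*]\le\Delta_R+12c_0\,\gamma_n(\Delta_R).
\]
\item[(ii)] If an aggregate satisfies \eqref{e:oracle} with a constant $C$,
then for every $a>0$
\[
\E[R(\tilde f_n)-R^*]\le2(1+a)\Delta_R+
\bigl[C+(C^{2\kappa}/a)^{1/(2\kappa-1)}\bigr]\Bigl(\frac{\log M}{n}\Bigr)^\rho .
\]
\item[(iii)] In the setting of Theorem \ref{t:lower}, for every $\bar f_n$
there is a $\pi$ satisfying {\rm MA($\kappa$)} with $c_0=2^{1/\kappa}c$ for
which $\Delta_R=0$ and
$\E[R(\bar f_n)-R^*]\ge\frac12C_\theta\,\gamma_n(0)$.
\end{enumerate}
\end{corollary}

Part (i) is \cite[Theorem 3]{L07} with a smaller constant, and (ii) is the
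oracle inequality of \cite[Corollary 1]{L07}. Part (iii) gives the rate of
\cite[Theorem 4]{L07}, though not the numerical constant displayed there. By
(i) and (iii), $\gamma_n(\Delta_R)$ is an optimal rate of MS-aggregation for
the excess Bayes risk.

\section{Proofs}\label{s:proofs}

\begin{proof}[Proof of Proposition \ref{p:margin}]
Since $A=2R$ on prediction rules, MA($\kappa$) is exactly \eqref{e:MAH}
restricted to prediction rules, with $c=2^{-1/\kappa}c_0$. Any
$f:\cX\to[-1,1]$ is the average of the prediction rules $\sign(f-u)$ over $u$
uniform in $[-1,1]$. The left side of \eqref{e:MAH} equals
$1-\E[f(X)f^*(X)]$, which is affine in $f$, and the right side is concave in
$f$. So \eqref{e:MAH} passes to this average.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Number the functions so that $A(f_1)-A^*=\Delta$. Put
\[
Z_j=Y(f_1(X)-f_j(X)),\qquad p_j=\E w_j,\qquad
D=\sum_jp_j\,\E Z_j,\qquad V=\sum_jp_j\,\E|Z_j| .
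\]
We have $\E Z_j=A(f_j)-A(f_1)$. As $A$ is affine,
$\E[A(\tilde f_n)-A^*]=\Delta+D$. So we must bound $D$, and we may assume that
$D>0$. Note that $D\le V$.

Let $0<\lambda\le1/2$. The variable $S_j=n[A_n(f_j)-A_n(f_1)]$ is a sum of $n$
independent copies of $Z_j$. Since $w_j\in[0,1]$, property \eqref{e:W} gives
$w_j\le w_j^\lambda\le e^{-\lambda S_j}$. We take expectations and use
$|Z_j|\le2$ together with $e^{-z}\le1-z+z^2$ for $|z|\le1$:
\[
p_j\le\bigl(\E e^{-\lambda Z_j}\bigr)^n
\le\exp\bigl(-n\lambda\,\E Z_j+2n\lambda^2\,\E|Z_j|\bigr).
\]
Now take logarithms, multiply by $-p_j$ and sum over the $j$ with $p_j>0$.
Because $(p_j)$ is a probability vector on $M$ points,
\[
n(\lambda D-2\lambda^2V)\le\sum_jp_j\log\frac1{p_j}\le\log M .
\]
The choice $\lambda=D/(4V)\le1/4$ yields
\begin{equation}\label{e:key}
D^2\le\frac{8V\log M}{n}.
\end{equation}

It remains to use the margin assumption. By the triangle inequality through
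$f^*$, \eqref{e:MAH} and the concavity of $x\mapsto x^{1/\kappa}$,
\[
V\le\sum_jp_j\bigl[c\Delta^{1/\kappa}+c(\Delta+\E Z_j)^{1/\kappa}\bigr]
\le c\Delta^{1/\kappa}+c(\Delta+D)^{1/\kappa}
\le3c\max(\Delta,D)^{1/\kappa}.
\]
With $t=24c(\log M)/n$, inequality \eqref{e:key} becomes
$D^2\le t\max(\Delta,D)^{1/\kappa}$. Hence
\[
D\le\max\bigl(\sqrt{t\Delta^{1/\kappa}},\,t^\rho\bigr)\le24c\,\gamma_n(\Delta),
\]
where the last step uses $24c\ge1$. This is \eqref{e:oracle}.

For CAEW, the affinity of $A$ and the bound for AEW give the remainder
$(24c/n)\sum_{k=1}^n\gamma_k(\Delta)$. The mean $n^{-1}\sum_{k=1}^nk^{-b}$ is
at most $n^{-b}/(1-b)$ for $0<b<1$, and at most $(1+\log n)/n$ for $b=1$. We
apply this with $b=1/2$ and $b=\rho$, noting that
$1/(1-\rho)=(2\kappa-1)/(\kappa-1)\ge2$ when $\kappa>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Set
\[
N=\lfloor\log_2M\rfloor,\qquad
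s=\Bigl(\frac{4N}{3n}\Bigr)^{1/(2\kappa-1)}<1,\qquad
h=s^{\kappa-1},\qquad m=\theta s,
\]
and choose distinct points $x_0,\dots,x_N$ in $\cX$. For
$\sigma\in\{-1,1\}^N$, define $\pi_\sigma$ as follows. The law of $X$ gives
mass $m/N$ to each of $x_1,\dots,x_N$ and mass $1-m$ to $x_0$. We take
$\eta(x_j)=(1+h\sigma_j)/2$ for $j\ge1$, and $\eta=1$ elsewhere. Let $\cF$ be
any set of $M$ prediction rules that contains the $2^N$ corresponding Bayes
rules. Then $\Delta=0$ under each $\pi_\sigma$.

We first check \eqref{e:MAH}. For $f:\cX\to[-1,1]$, put
\[
u=\frac{m}{2N}\sum_{j=1}^N|f(x_j)-\sigma_j|\in[0,m],\qquad
v=\frac{1-m}{2}\,|f(x_0)-1|\in[0,1-m].
\]
By \eqref{e:excess}, the required inequality is $(u+v)^\kappa\le K(hu+v)$. By
convexity, it suffices to check the four corners of the rectangle. Three of
them follow from $K\ge1$ and $m^{\kappa-1}\le h$. At $(m,1-m)$, Young's
inequality $s\le s^\kappa/\kappa+1-1/\kappa$ gives
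$hm+1-m=1-\theta(s-s^\kappa)\ge1/K$, as needed.

Now draw $\sigma$ uniformly, and then $D_n$ from $\pi_\sigma^{\otimes n}$.
After clipping, we may assume that $|\bar f_n|\le1$. Fix $j\ge1$, and let the
integer $T$ be the sum of the labels observed at $x_j$. Bayes' formula gives
\[
\mu:=\E[\sigma_j\mid D_n]=\tanh(T\artanh h).
\]
(For $h=1$, read this as $T/|T|$ if $T\ne0$ and as $0$ otherwise.) Since
$\tanh$ is odd, and subadditive on $[0,\infty]$, $\mu$ lies between $0$ and
$hT$. Therefore
\[
\E\mu^2\le h\,\E[\mu T]=h\,\E[\sigma_jT]=\frac{nmh^2}{N}
=\frac{4\theta}{3}\le\frac49 ,
\]
and so $\E[\sigma_j\bar f_n(x_j)]\le\E|\mu|\le2/3$. By \eqref{e:excess},
\[
\E[A(\bar f_n)-A^*]\ge\frac{mh}{N}\sum_{j=1}^N\E[1-\sigma_j\bar f_n(x_j)]
\ge\frac{mh}{3}=\frac\theta3\Bigl(\frac{4N}{3n}\Bigr)^\rho .
\]
The left side is an average over $\sigma$, so the same bound holds under some
$\pi_\sigma$. Finally, $M\le2^{N+1}-1\le3^N$ gives $N\ge\log M/\log3$, and the
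right side is at least $C_\theta\gamma_n(0)$.
\end{proof}

For the comparison in Remark \ref{r:lower}, take $\theta=1/3$. Then
$C'=K(8e)^{-1}(2/\log2)^\rho$ and
$K\le(3/2)^{1-1/\kappa}\le(9/4)^{1-\rho}$. It follows that
\[
\frac{C'}{C_\theta}\le\frac{81}{32e}\Bigl(\frac{\log9}{\log8}\Bigr)^\rho
\le0.932\times1.057<1 .
\]

\begin{proof}[Proof of Corollary \ref{c:bayes}]
(i) ERM returns a prediction rule, so its excess Bayes risk is half its excess
hinge risk. Divide \eqref{e:oracle} by $2$, and use $c=2^{-1/\kappa}c_0$ and
$\gamma_n(2\Delta_R)\le2^{1/\kappa}\gamma_n(\Delta_R)$.

(ii) For $f:\cX\to[-1,1]$ we have $|\sign f-f^*|\le2|f-f^*|$. With
\eqref{e:excess}, this gives the familiar inequality $R(f)-R^*\le A(f)-A^*$
(cf.\ Zhang \cite{Z}). Moreover, the term
$C\sqrt{\Delta^{1/\kappa}(\log M)/n}$ in \eqref{e:oracle} is the geometric
mean of
\[
a\Delta\qquad\text{and}\qquad
(C^{2\kappa}/a)^{1/(2\kappa-1)}\Bigl(\frac{\log M}{n}\Bigr)^\rho
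\]
with weights $1/(2\kappa)$ and $1-1/(2\kappa)$. It is therefore at most their
sum.

(iii) Apply Theorem \ref{t:lower} to $\sign\bar f_n$ and divide by $2$,
recalling that $\Delta=0$ in its proof.
\end{proof}

\end{document}
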